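\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CL}{\mathbb{CP}^{1}}
\newcommand{\K}{\mathrm{K3}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Winding numbers and symplectic Calabi-Yau surfaces]
{Disk pushing, winding numbers and \\ pencils on symplectic Calabi-Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur, Hayano and Monden which provides, for every $g\geq 3$, an explicit genus--$g$ Lefschetz pencil on a symplectic Calabi-Yau homotopy $\K$ surface. The monodromy factorization comes from pushing one disk around a sphere with holes, and the triviality of the canonical class is read off from one abelian differential on the fiber. The argument needs no Seiberg-Witten theory, no signature formula for Lefschetz fibrations and no spin criterion. Independently, we give a brief construction of counter-examples to Stipsicz's conjecture on exceptional sections in every genus $g \geq 2$.
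\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Through the work of Donaldson and Gompf \cite{Donaldson, GS}, closed symplectic $4$--manifolds can be studied by means of Lefschetz pencils, and so by means of positive factorizations in mapping class groups. Building an example this way involves two tasks: one has to find a relation among Dehn twists, and then recognize the manifold it describes. \emph{Symplectic Calabi-Yau surfaces}, the closed symplectic $4$--manifolds with $c_1=0$, are a natural testing ground for both, since so few of them are known.

Our main purpose is to give an elementary proof of the following result \cite[Theorem~1.1]{BHM}. Here $\Gamma_g^n$ is the mapping class group of a genus--$g$ surface with $n$ boundary components, and the curves are defined in Section~\ref{Sec:curves}.

\begin{theorem}[Baykur--Hayano--Monden] \label{MainThm1}
Let $g\geq 3$, and put
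\[
W_g=\begin{cases}
(t_{c_1}t_{c_2}t_{c_3})^{8} & (g \text{ odd}),\\
(t_{c_1}t_{c_2}t_{c_3})^{6}\,(t_{c_3}t_{c_2}t_{c_1})^{2} & (g \text{ even}).
\end{cases}
\]
Then the relation
\begin{equation}\label{Eq:main}
\begin{split}
&t_{\delta_{g-1}}\cdots t_{\delta_1}\, t_{\delta'_{g-1}}\cdots t_{\delta'_1}\\
&\qquad = t_{x_{g-1}}\cdots t_{x_1}\, t_{x'_{g-1}}\cdots t_{x'_1}\; W_g\; t_{d_4}\cdots t_{d_{2g+1}}\, t_{e_{2g+1}}\cdots t_{e_4}
\end{split}
\end{equation}
holds in $\Gamma_g^{2g-2}$. It is the monodromy factorization of a symplectic genus--$g$ Lefschetz pencil $(K_g,k_g)$, where $K_g$ is a symplectic Calabi-Yau surface homeomorphic to the $\K$ surface.
\end{theorem}

\noindent There is one curve $x_k$ or $x'_k$ for each boundary component, as in the case $i=g-2$ of \cite[Theorem~4.6]{BHM}. The top index $g$ that these curves carry in \cite[Theorem~1.1]{BHM} is a misprint for $g-1$.

The proof in \cite{BHM} rearranges the chain relation by a series of Hurwitz moves, applies unchaining substitutions, and adds boundary components by an induction with lantern relations. To recognize $K_g$, it computes the signature using \cite{EN}, obtains the Kodaira dimension from a criterion of \cite{Sato13, BaykurHayano} that rests on Taubes' work on Seiberg-Witten invariants, and develops a spin criterion for pencils to get minimality. Fuller later derived a generalization of the rearranged chain relation by splitting a full twist of braids into two cables \cite[Theorem~5]{Fuller2}. He also proved, by a long sequence of moves on branched cover diagrams, that $K_g$ is diffeomorphic to the $\K$ surface \cite{Fuller1}. We neither use nor reprove these results.

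Our proof has two steps, both carried out on the Riemann surface $w^2=\prod_{j=1}^{2g+2}(z-j)$, with holes over $g-1$ points $p_k$ of the $z$--sphere. First, we push a disk containing four branch points around the other branch points, and then around each hole. The total path can be contracted across $\infty$, and this fact, written out in Dehn twists, is \eqref{Eq:main}. Second, we observe that all the vanishing cycles have winding number zero with respect to the differential $\prod_k(z-p_k)\,dz/w$. By Proposition~\ref{P:criterion} this gives $c_1(K_g)=0$ directly. The signature and the parity of the intersection form, which were ingredients of the earlier proof, now follow from $c_1=0$.

The tools are not new. Our Lemma~\ref{L:block} uses the same cable picture as \cite{Fuller2}, and pushing a disk around several holes is a form of the daisy relation of \cite{PV, EMV}. The behavior of winding numbers under Dehn twists goes back to \cite{HJ}. Rotation numbers compute $c_1$ of Stein fillings in \cite{GompfStein, EO}, and winding numbers constrain the monodromy of abelian differentials and of linear systems in \cite{CS, BS}. What we add is the derivation of \eqref{Eq:main} from a single push, and the use of an explicit differential to find the canonical class of $K_g$.

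In the last section, which is independent of the others, we also give a short proof of \cite[Theorem~1.2]{BHM}. This theorem disproves a conjecture of Stipsicz \cite{Stipsicz} in every genus above one.

\begin{theorem}[Baykur--Hayano--Monden] \label{MainThm2}
In every genus $g\geq 2$, some relatively minimal Lefschetz fibration over $S^2$ is fiber-sum indecomposable and has no section of square $-1$.
\end{theorem}

\section{Preliminaries} \label{Sec:preliminaries}

We write $\Sigma_g^n$ for a compact oriented genus--$g$ surface with $n$ boundary components, and $t_c$ for the right-handed Dehn twist along $c$. Diffeomorphisms and isotopies fix the boundary pointwise, and products are composed from right to left.

\subsection{Lefschetz pencils and positive factorizations} \

Suppose that $n\geq 1$ and that the boundary multi-twist in $\Gamma_g^n$ is factored as
\begin{equation}\label{Eq:factorization}
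t_{\delta_1}\cdots t_{\delta_n}=t_{v_l}\cdots t_{v_1},
\end{equation}
with every $v_i$ nonseparating. We use the following standard facts \cite[Chapter~8]{GS}. There is a genus--$g$ Lefschetz pencil $(X,f)$ with $n$ base points and $l$ singular members, whose vanishing cycles are the $v_i$. All members are irreducible and homologous to each other, with self-intersection $n$. Moreover,
\begin{equation}\label{Eq:invariants}
\eu(X)=4-4g+l-n \qquad\text{and}\qquad \pi_1(X)\cong \pi_1(\Sigma_g)/N(v_1,\ldots,v_l),
\end{equation}
where $N$ denotes the normal closure. By Gompf's theorem \cite[Theorem~2.11]{Gompf}, $X$ carries a symplectic form for which the members are symplectic away from their nodes. We always equip $X$ with such a form.

\subsection{Disk pushing} \

Let $S$ be the sphere $\C\cup\{\infty\}$ with finitely many holes and marked points, all in $\C$, and let $\Mod(S)$ be its mapping class group, where marked points may be permuted. Let $A\subset \C$ be a disk missing the holes, whose boundary $\bar a$ misses the marked points. Call the holes, and the marked points outside $A$, \emph{obstacles}.

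Let $\gamma$ be a loop in $\C$ that is based at the center of $A$ and avoids the obstacles. Shrinking $A$, dragging it along $\gamma$ \emph{without rotating it}, and expanding it again defines an element $P(\gamma)\in\Mod(S)$; see \cite[Section~4.2]{FarbMargalit}. It depends only on the homotopy class of $\gamma$ in the plane minus the obstacles, and it commutes with every class supported in $A$. The loop ``$\gamma$, then $\gamma'$\,'' gives $P(\gamma')P(\gamma)$.

Suppose that $\gamma$ is simple, runs counterclockwise and meets $A$ in one arc. Let $\gamma^+$ and $\gamma^-$ be the outer and inner boundary curves of a thin annular neighborhood of $\gamma\cup A$. Then
\begin{equation}\label{Eq:push}
P(\gamma)=t_{\gamma^+}\,t_{\gamma^-}^{-1}\,t_{\bar a}^{-1}.
\end{equation}
Indeed, $t_{\gamma^+}t_{\gamma^-}^{-1}$ turns the annulus once counterclockwise. This carries $A$ along $\gamma$ and spins it once, and $t_{\bar a}^{-1}$ undoes the spin.

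\section{Winding numbers and the canonical class} \label{Sec:winding}

Let $\xi$ be a nowhere zero vector field on $\Sigma_g^n$. The \emph{winding number} of an oriented simple closed curve is the number of turns its tangent vector makes relative to $\xi$. Whether it vanishes does not depend on the orientation of the curve.

\begin{proposition}[Calabi-Yau criterion from winding numbers] \label{P:criterion}
Let $(X,f)$ be the pencil given by \eqref{Eq:factorization}, with $g\geq 2$ and $n=2g-2$. If every $v_i$ has winding number zero with respect to one nowhere zero vector field $\xi$ on $\Sigma_g^n$, then $c_1(X)=0$ in $H^2(X;\mathbb{Z})$.
\end{proposition}

\begin{proof}
Each $t_{v_i}$ preserves the homotopy class of $\xi$. Indeed, as the winding number is zero, we can homotope $\xi$ to equal $\partial/\partial\theta$ on an annulus $S^1\times[0,1]$ around $v_i$. The twist is supported in this annulus and has the form $(\theta,r)\mapsto(\theta+\lambda(r),r)$, so it preserves the new field.

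Let $Z$ be the union of the singular members and one regular member $C$. Then $f$ makes $X\setminus Z$ a bundle over a sphere with $l+1$ punctures, whose fiber is the interior of $\Sigma_g^n$. The base retracts to a wedge of $l$ circles, over which the bundle consists of the mapping tori of the $t_{v_i}$, glued along one fiber. By the first paragraph, $\xi$ extends to a nowhere zero vertical field on each mapping torus. Hence the vertical tangent bundle of $X\setminus Z$ is trivial. Its symplectic complement is isomorphic to the pull-back of the tangent bundle of the punctured sphere, so it is trivial too. Thus $c_1(X)$ restricts to zero on $X\setminus Z$.

By the exact sequence
\[
H_2(Z)\cong H^2(X,X\setminus Z)\longrightarrow H^2(X)\longrightarrow H^2(X\setminus Z),
\]
the Poincar\'e dual of $c_1(X)$ comes from $H_2(Z)$. This group is generated by the members contained in $Z$, because they are irreducible, and each of them is homologous to $C$ in $X$. So $c_1(X)$ is dual to $k[C]$ for some integer $k$. Since $C\cdot C=2g-2$, the adjunction formula gives
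\[
k(2g-2)=\langle c_1(X),[C]\rangle=2-2g+C\cdot C=0,
\]
and therefore $k=0$.
\end{proof}

\section{Symplectic pencils via disk pushing} \label{Sec:pencils}

Throughout this section $g\geq 3$.

\subsection{The fiber and the vanishing cycles} \label{Sec:curves} \

Take $\Sigma_g$ to be the compact Riemann surface of
\[
w^2=(z-1)(z-2)\cdots(z-(2g+2)).
\]
It is a double cover of the $z$--sphere, with deck transformation $\iota(z,w)=(z,-w)$. Cutting along $[1,2],[3,4],\ldots,[2g+1,2g+2]$ splits it into two sheets. For $k=1,\ldots,g-1$, put $p_k=-k+3\sqrt{-1}$. Let $S$ be the sphere with a small hole around each $p_k$ and with marked points $1,\ldots,2g+2$. The preimage of $S$ is our surface $\Sigma_g^{2g-2}$.

Let $A=\{|z-\frac52|\leq 2\}$, a disk containing exactly the marked points $1,2,3,4$, and let $\bar a=\partial A$. Let $\bar\delta_k$ be a curve parallel to the $k$--th hole. Let $\bar x_k$ be the boundary of a thin neighborhood of the union of $A$, the $k$--th hole and the segment from $\frac52$ to $p_k$. These curves miss the cuts, so each has one lift on each sheet. The curves in Theorem~\ref{MainThm1} are as follows:
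\begin{itemize}
\item $\delta_k,x_k$ are the lifts of $\bar\delta_k,\bar x_k$ to the first sheet, and $\delta'_k,x'_k$ are their lifts to the second;
\item $c_j$ is the preimage of the segment $[j,j+1]$, for $1\leq j\leq 2g+1$;
\item $d_j=t_{c_{j-3}}^{-1}t_{c_{j-2}}^{-1}t_{c_{j-1}}^{-1}(c_j)$ and $e_j=t_{c_{j-3}}t_{c_{j-2}}t_{c_{j-1}}(c_j)$, for $4\leq j\leq 2g+1$.
\end{itemize}
The $c_j$ form a chain, and $x_k$ and $x_k'$ each cross $c_4$ once. So all the curves on the right-hand side of \eqref{Eq:main} are nonseparating.

\begin{remark}
These are the curves of \cite[Proposition~4.1 and Theorem~4.6]{BHM}, described in coordinates. The lifts $a,a'$ of $\bar a$ bound a neighborhood of $c_1\cup c_2\cup c_3$. The curve $x_k$ is the band sum of $a$ and $\delta_k$, taken along disjoint arcs that miss the chain and are numbered consecutively along $a$; likewise for $x'_k$. Such an ordered system of arcs is unique up to a diffeomorphism supported away from the chain.
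\end{remark}

\subsection{The positive factorization} \

Let $\sigma_j\in\Mod(S)$ be the counterclockwise half twist along $[j,j+1]$. Put
\[
m=2g-2,\qquad u=\sigma_1\sigma_2\sigma_3,\qquad v=\sigma_3\sigma_2\sigma_1 .
\]
Both $u^4$ and $v^4$ are the full twist of the four points in $A$, so $u^4=v^4=t_{\bar a}$. For $4\leq j\leq 2g+1$, consider the half twists
\begin{align*}
\tau_j&=(\sigma_{j-1}\sigma_{j-2}\sigma_{j-3})^{-1}\,\sigma_j\,(\sigma_{j-1}\sigma_{j-2}\sigma_{j-3}),\\
\nu_j&=(\sigma_{j-3}\sigma_{j-2}\sigma_{j-1})\,\sigma_j\,(\sigma_{j-3}\sigma_{j-2}\sigma_{j-1})^{-1},
\end{align*}
and set $D=\tau_4\cdots\tau_{2g+1}$ and $E=\nu_{2g+1}\cdots\nu_4$. The half twists $\sigma_j$, $\tau_j$, $\nu_j$ lift to $t_{c_j}$, $t_{d_j}$, $t_{e_j}$, respectively.

Let $\gamma_0$ be the loop that leaves $\frac52$ to the right, circles the segment $[5,2g+2]$ counterclockwise, and returns.

\begin{lemma}\label{L:block}
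$P(\gamma_0)=u^m v^m DE$.
\end{lemma}

\begin{proof}
For $1\leq k\leq m$, let $U_k=\sigma_k\sigma_{k+1}\sigma_{k+2}\sigma_{k+3}$, and let $V_k$ be the reversed word. The braid $U_k$ moves the block of points $k,\ldots,k+3$ one step to the right, passing below the next point. The braid $V_k$ moves the block back, passing above that point. Hence
\[
P(\gamma_0)=V_1\cdots V_m\,U_m\cdots U_1 .
\]
By definition $U_k=\nu_{k+3}\,\sigma_k\sigma_{k+1}\sigma_{k+2}$, and the braid relations give $\sigma_{j+1}U_k=U_k\sigma_j$ for $k\leq j\leq k+2$. Therefore
\[
U_k\cdots U_1=\nu_{k+3}\,(\sigma_k\sigma_{k+1}\sigma_{k+2})\,U_{k-1}\cdots U_1=\nu_{k+3}\,(U_{k-1}\cdots U_1)\,u ,
\]
and by induction $U_m\cdots U_1=Eu^m$. Reversing words preserves the braid relations and exchanges $\nu_j$ with $\tau_j$, so also $V_1\cdots V_m=v^mD$. Thus $P(\gamma_0)=v^mDEu^m$. Finally, $P(\gamma_0)$ commutes with $u$, which is supported in $A$, and conjugating by $u^m$ gives the lemma.
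\end{proof}

\begin{proposition}\label{P:relation}
The relation \eqref{Eq:main} holds in $\Gamma_g^{2g-2}$.
\end{proposition}

\begin{proof}
For $1\leq k\leq g-1$, let $\gamma_k$ run along the segment from $\frac52$ towards $p_k$, circle the $k$--th hole counterclockwise, and return. By \eqref{Eq:push},
\[
P(\gamma_k)=t_{\bar x_k}\,t_{\bar\delta_k}^{-1}\,t_{\bar a}^{-1}.
\]
The loops $\gamma_0,\gamma_1,\ldots,\gamma_{g-1}$ leave $A$ in counterclockwise order. So their concatenation is homotopic to a simple counterclockwise loop $\gamma$ around all the obstacles. On the sphere, $\gamma^+$ bounds a disk containing $\infty$ and no holes or marked points, and $\gamma^-$ is isotopic to $\bar a$. Applying \eqref{Eq:push} to $\gamma$, we get
\[
t_{\bar a}^{-2}=P(\gamma)=P(\gamma_{g-1})\cdots P(\gamma_1)\,P(\gamma_0).
\]
The $t_{\bar\delta_k}$ are central and $t_{\bar a}$ commutes with every $t_{\bar x_k}$. By Lemma~\ref{L:block}, the last identity therefore reads
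\begin{equation}\label{Eq:downstairs}
t_{\bar\delta_{g-1}}\cdots t_{\bar\delta_1}=t_{\bar x_{g-1}}\cdots t_{\bar x_1}\,\bigl(t_{\bar a}^{\,3-g}\,u^{2g-2}\,v^{2g-2}\bigr)\,DE .
\end{equation}
Since $u^4=v^4=t_{\bar a}$, the factor in parentheses equals $t_{\bar a}^2=u^8$ for odd $g$, and $t_{\bar a}u^2v^2=u^6v^2$ for even $g$. These words lift to $W_g$.

Now lift \eqref{Eq:downstairs} to the double cover, where $t_{\bar\delta_k}$ and $t_{\bar x_k}$ lift to $t_{\delta_k}t_{\delta'_k}$ and $t_{x_k}t_{x'_k}$. An isotopy of $S$ fixing the boundary and the marked points lifts as well. So the lifts of the two sides agree up to a deck transformation, which is trivial because it fixes the boundary. Twists on different sheets commute, and we obtain \eqref{Eq:main}.
\end{proof}

\begin{remark}
With $i+1$ holes in place of $g-1$, the exponent $3-g$ in \eqref{Eq:downstairs} becomes $1-i$. The same proof then gives all the factorizations in \cite[Theorem~4.6]{BHM}.
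\end{remark}

\subsection{Topology of the symplectic $4$--manifolds $K_g$} \

Let $(K_g,k_g)$ be the symplectic Lefschetz pencil defined by \eqref{Eq:main}.

\begin{lemma}\label{L:c1}
$c_1(K_g)=0$.
\end{lemma}

\begin{proof}
The differential
\[
\eta=(z-p_1)\cdots(z-p_{g-1})\,\frac{dz}{w}
\]
is holomorphic on $\Sigma_g$, and it is nonzero at the branch points and over $\infty$. Its zeros thus lie over the $p_k$, in the holes. So $\eta(\xi)=1$ defines a nowhere zero vector field $\xi$ on $\Sigma_g^{2g-2}$. The winding number of a curve $c(t)$ is the degree of the loop $\eta(\dot c(t))$ in $\C^*$. By Proposition~\ref{P:criterion}, it suffices to show that this degree is zero for every vanishing cycle.

Each of $c_j,d_j,e_j$ is the preimage of an arc joining two branch points, so it can be parametrized with $\iota(c(t))=c(-t)$. Since $\iota^*\eta=-\eta$, differentiating gives $\eta(\dot c(-t))=\eta(\dot c(t))$. A loop equal to its own reverse has degree zero.

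Each of $x_k,x'_k$ projects diffeomorphically to $\bar x_k$, which we orient counterclockwise. This simple closed curve in $\C$ encloses four branch points and exactly one of $p_1,\ldots,p_{g-1}$. Along it, the product $(z-p_1)\cdots(z-p_{g-1})$ turns once, the velocity $\dot z$ turns once, and $w$ turns twice. The degree is $1+1-2=0$.
\end{proof}

\begin{lemma}\label{L:pi1}
$K_g$ is simply-connected.
\end{lemma}

\begin{proof}
Let $N\subset\pi_1(\Sigma_g)$ be the normal closure of the vanishing cycles. It contains $c_1,c_2,c_3$ and every $e_j$. Twisting a loop along a curve in $N$ only inserts conjugates of that curve or its inverse, so it does not change the loop modulo $N$. Since $e_j=t_{c_{j-3}}t_{c_{j-2}}t_{c_{j-1}}(c_j)$, induction on $j$ shows that every $c_j$ lies in $N$. The complement of the chain $c_1\cup\cdots\cup c_{2g+1}$ in $\Sigma_g$ consists of two disks, so the $c_j$ normally generate $\pi_1(\Sigma_g)$. The lemma follows from \eqref{Eq:invariants}.
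\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm1}]
By Proposition~\ref{P:relation} and Lemmas~\ref{L:c1} and~\ref{L:pi1}, the relation \eqref{Eq:main} defines a pencil on a simply-connected symplectic Calabi-Yau surface $K_g$. It has $2g-2$ base points and $(2g-2)+24+2(2g-2)=6g+18$ singular members, so $\eu(K_g)=24$ by \eqref{Eq:invariants}. The identity $c_1^2=2\eu+3\sigma$ gives $\sigma(K_g)=-16$, and $w_2\equiv c_1=0 \pmod 2$. The intersection form is thus even and indefinite, of rank $22$ and signature $-16$, so it is isomorphic to that of the $\K$ surface. Closed simply-connected smooth $4$--manifolds with isomorphic intersection forms are homeomorphic \cite{Freedman}, which completes the proof.
\end{proof}

\section{Stipsicz's conjecture on exceptional sections} \label{Sec:Stipsicz}

As in \cite{Sato08, BaykurHayano, BHM}, the strategy is to find a fibration whose only exceptional class is a bisection. In \cite{BHM} this is done by unchaining, lantern substitutions and a spin criterion. Here we write down such a fibration directly, on a double cover of a quadric. We need two general facts.
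\begin{enumerate}
\item[(a)] In the blow-up at one point of a minimal K\"ahler surface that is not rational or ruled, every smoothly embedded sphere of square $-1$ is homologous, up to sign, to the exceptional curve \cite[Corollary~1.3]{FriedmanMorgan}.
\item[(b)] A fiber sum of two nontrivial relatively minimal Lefschetz fibrations of positive genus contains no smoothly embedded sphere of square $-1$; see \cite{Usher} and \cite[Theorem~1]{BaykurMinimality}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{MainThm2}]
Let $\rho\colon Y\to\CL\times\CL$ be the double cover branched along a smooth curve $B$ of bidegree $(4,2g)$. The canonical class $K_Y=\rho^*\mathcal{O}(0,g-2)$ is nef, so $Y$ is minimal and is neither rational nor ruled.

Choose a point $o\in B$ where $B$ is tangent to neither ruling. Take affine coordinates $s,t$ on the two factors, centered at $o$, in which $B$ is locally the graph $t=s+\varphi(s)$, with $\varphi(s)=\mu s^2+O(s^3)$. Near $\rho^{-1}(o)$, the surface $Y$ has coordinates $(s,w)$ with $t=s+\varphi(s)+w^2$. The pencil of curves of bidegree $(1,1)$ spanned by $t-s$ and $st$ has $o$ as its only base point. The pull-backs of $t-s$ and $st$ have leading terms $w^2+\mu s^2$ and $s^2$, which have no common factor. So on the blow-up $X$ of $Y$ at $\rho^{-1}(o)$, this pencil defines a holomorphic map $h\colon X\to\CL$, of degree two on the exceptional curve $R$.

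The fiber class is $F=\rho^*\mathcal{O}(1,1)-2R$, so $K_X\cdot F=2(g-2)+2=2g-2$. A general fiber is a double cover of a sphere and has Euler characteristic $2-2g$, so it is connected of genus $g$. Every curve of bidegree $(1,1)$ is reduced and has no component in $B$, and no fiber contains $R$. Hence all fibers of $h$ are reduced, and $h$ has finitely many critical points. In a chart around each of them, add to $h$ a small generic complex affine function, multiplied by a cut-off function. This splits the critical points into nondegenerate ones with distinct values, and creates none where the cut-off varies. We obtain a genus--$g$ Lefschetz fibration $(X,f)$ with fiber class $F$.

By (a), every sphere of square $-1$ in $X$ has intersection number $\pm R\cdot F=\pm2$ with the fiber. So it is not a section and does not lie in a fiber. Thus $f$ is relatively minimal and has no section of square $-1$. Since $X$ contains $R$, the fibration is indecomposable by (b).
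\end{proof}

\begin{remark}
For $g=2$ the total space is a once blown-up $\K$ surface, as in the first counter-example, which is due to Auroux and was identified as such by Sato \cite{Sato08}.
\end{remark}

\end{document}
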